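\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\C{{\mathcal{C}}}
\def\NFM{{\mathcal{NFM}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}

\title{An elementary proof of the classification of\\ totally free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A central hyperplane arrangement is \textit{totally free} when all of its
multiplicities are free. Abe, Terao and Yoshinaga proved that this happens
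exactly for the products of arrangements of dimension one or two. We give a
short, self-contained proof over an arbitrary field. It rests on one linear
relation among three explicit derivations, which shows that a free
multiplicity cannot be concentrated on a circuit of four or more hyperplanes.
\end{abstract}

\section{Introduction}

Fix a field $\K$ and a $\K$-vector space $V$ of dimension $\ell\ge 1$. Put
$S:=\Sym(V^*)$. Given coordinates $x_1,\dots,x_\ell\in V^*$, the partial
derivatives $\partial_1,\dots,\partial_\ell$ form an $S$-basis of the module
$\Der_\K(S)$ of derivations. By an \textit{arrangement} $\A$ we mean a finite
set of linear hyperplanes of $V$, and for $H\in\A$ we let $\alpha_H$ be a
linear form with kernel $H$. To a \textit{multiplicity} $m:\A\to\Z_{>0}$ one
attaches the $S$-module
$$
D(\A,m):=\{\theta\in\Der_\K(S)\mid
\alpha_H^{m(H)}\text{ divides }\theta(\alpha_H)\text{ for every }H\in\A\}.
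$$
If this module is free, both $m$ and the \textit{multiarrangement} $(\A,m)$
are called \textit{free}. Freeness of $\A$ itself refers to the constant
multiplicity $1$. We write $\NFM(\A)$ for the set of non-free multiplicities
on $\A$. The next notion comes from \cite[Definition 5.4]{ATW2}.

\begin{define}
We call $\A$ \textit{totally free} when $\NFM(\A)=\emptyset$.
\end{define}

Suppose that $V=V_1\oplus\dots\oplus V_s$ and that $\A_i$ is an arrangement in
$V_i$, possibly empty. The \textit{product} $\A_1\times\dots\times\A_s$
consists of the preimages of the hyperplanes of the $\A_i$ under the
projections $V\to V_i$.

The purpose of this article is to give a simpler proof of the following
result.

\begin{theorem}[Abe--Terao--Yoshinaga \cite{ATY}]
\label{main}
The totally free arrangements are exactly the products
$$
\A_1\times\dots\times\A_s
$$
in which every factor is an arrangement in $\K^1$ or $\K^2$.
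\end{theorem}

That such products are totally free follows from \cite[Corollary 7]{Z} and
\cite[Lemma 1.4]{ATW1}; we recall the argument in Lemma \ref{easy}. The
substance of the theorem is the converse. In \cite{ATY} the converse is also
proved under either of two other hypotheses: that $\NFM(\A)$ is finite, or that
all subarrangements of $\A$ are free. Theorem \ref{strong} below includes both
of these statements.

The proof in \cite{ATY}, which is the only earlier one known to us, has two
parts. First, an induction based on Tutte's theorem on connected matroids
\cite{Tu} finds, in an irreducible arrangement with $\ell\ge3$, a set of
$\ell+1$ hyperplanes any three of which are independent. These hyperplanes are
then given multiplicity $k$ and the others multiplicity $1$. For large $k$,
freeness would contradict the equality of the second local and global mixed
products \cite[Corollary 4.6]{ATW1}, a consequence of the local-global formula
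and the factorization theorem for the characteristic polynomial of a
multiarrangement.

We keep from \cite{ATY} the idea of putting a large multiplicity on a
subarrangement, but we need neither Tutte's theorem nor mixed products. A
\textit{circuit} of $\A$ is a subset $\C\subset\A$ whose forms $\alpha_H$ make
up a minimal linearly dependent set. If $\A$ is not a product as in Theorem
\ref{main}, then it visibly has a circuit $\C$ with $|\C|\ge4$ (Lemma
\ref{circuit}). For any such circuit and any free multiplicity $m$, we show
that
$$
\min_{H\in\C}m(H)\le\sum_{H\in\A\setminus\C}m(H)
$$
(Proposition \ref{key}). The proof uses only divisibility of polynomials.

Thus $\A$ is totally free precisely when its circuits all have size three. This
can be read off from the \textit{intersection lattice} $L(\A)$, the set of
intersections of members of $\A$ ordered by reverse inclusion. So we recover
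the first corollary of \cite{ATY}:

\begin{cor}
Total freeness of $\A$ is determined by $L(\A)$.
\end{cor}

The \textit{restriction} of $\A$ to $H_0\in\A$ is the arrangement
$\{H\cap H_0\mid H\in\A\setminus\{H_0\}\}$ in $H_0$. Removing or restricting to
a hyperplane of a product changes only one factor and does not raise its
dimension. This gives the second corollary of \cite{ATY}:

\begin{cor}
Total freeness passes to subarrangements and to restrictions.
\end{cor}

The study of multiarrangements goes back to Ziegler \cite{Z}, and several
special cases of Proposition \ref{key} are known. Abe, Terao and Wakefield
\cite{ATW2} showed that four generic planes in $\K^3$ have no free
multiplicity, and Yoshinaga \cite[Proposition 4.1]{Y} extended this to generic
arrangements with $|\A|>\ell\ge3$. DiPasquale \cite[Corollary 3.15]{D},
generalizing work of Kung and Schenck \cite{KS}, proved that there is no free
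multiplicity if $\A$ has a circuit $\C$ of size at least four that is
\textit{closed}, meaning that no other member of $\A$ contains
$\bigcap_{H\in\C}H$. These results do not yield Theorem \ref{main}, since
already the braid arrangement of rank three has no such circuit. The new point
here is to handle circuits that need not be closed. The derivations we use come
from the Koszul syzygies of powers of linear forms. Syzygies of such powers were
used earlier to study free multiplicities by DiPasquale, Francisco, Mermin and
Schweig \cite{DFMS}, with homological methods.

\section{Proof of Theorem~\ref{main}}

We begin with the known direction, which is included for completeness.

\begin{lemma}
\label{easy}
A product of arrangements in $\K^1$ or $\K^2$ is totally free.
\end{lemma}

\noindent
\textbf{Proof.}
The module $D(\A,m)$ is isomorphic to the kernel of the map
$$
\Der_\K(S)\oplus S^{\A}\longrightarrow S^{\A},\qquad
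(\theta,(f_H)_H)\longmapsto
\bigl(\theta(\alpha_H)-f_H\alpha_H^{m(H)}\bigr)_H
$$
between free modules. If $\ell\le2$, the cokernel has projective dimension at
most two by Hilbert's syzygy theorem. So $D(\A,m)$ is projective, and being
graded it is free.

For a product, put $S_i:=\Sym(V_i^*)$. Then
$\Der_\K(S)=\bigoplus_i S\otimes_{S_i}\Der_\K(S_i)$, and the conditions imposed
by $\A_i$ involve only the $i$-th summand. As $S$ is free over $S_i$, we get
$D(\A,m)=\bigoplus_i S\otimes_{S_i}D(\A_i,m|_{\A_i})$, a sum of free modules.
\qed

\medskip

The next lemma is matroid folklore.

\begin{lemma}
\label{circuit}
If $\A$ has no circuit of size at least four, then $\A$ is a product of
arrangements in $\K^1$ or $\K^2$.
\end{lemma}

\noindent
\textbf{Proof.}
Extend a maximal linearly independent subset of $\{\alpha_H\mid H\in\A\}$ to a
coordinate system $x_1,\dots,x_\ell$. The \textit{support} of $H\in\A$ is the
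set of those $i$ for which $x_i$ occurs in $\alpha_H$. By the choice of
coordinates, $\ker x_i\in\A$ whenever $i$ lies in some support.

If $H$ had a support of size $t\ge3$, then $H$ and the corresponding $t$
coordinate hyperplanes would form a circuit of size $t+1$. If $H$ and $H'$ had
supports $\{i,j\}$ and $\{j,k\}$ with $i\ne k$, then
$\{\ker x_i,H,H',\ker x_k\}$ would be a circuit, because any three of the four
forms are a basis of the span of $x_i,x_j,x_k$. Hence every support has at most
two elements, and two supports of size two are equal or disjoint.

Partition $\{1,\dots,\ell\}$ into the supports of size two and the remaining
singletons. Each $\alpha_H$ involves the variables of one block only, which
gives the required product.
\qed

\medskip

We come to the main step.

\begin{prop}
\label{key}
Let $(\A,m)$ be free and let $\C\subset\A$ be a circuit with $|\C|\ge4$. Then
the polynomial
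$$
Q:=\prod_{H\in\A\setminus\C}\alpha_H^{m(H)}
$$
lies in the ideal $I$ of $S$ generated by the powers $\alpha_H^{m(H)}$,
$H\in\C$. In particular,
\begin{equation}
\label{ineq}
\min_{H\in\C}m(H)\le\sum_{H\in\A\setminus\C}m(H).
\end{equation}
\end{prop}

\noindent
\textbf{Proof.}
Write $\C=\{H_0,\dots,H_r\}$ with $r\ge3$, and scale the forms
$\alpha_j:=\alpha_{H_j}$ so that
$$
\alpha_0+\alpha_1+\dots+\alpha_r=0.
$$
Choose coordinates with $x_j=\alpha_j$ for $1\le j\le r$. The generators
$y_j:=\alpha_j^{m(H_j)}$ $(0\le j\le r)$ of $I$ are pairwise coprime. For
distinct $i,j\in\{1,2,3\}$ set
$$
\theta_{ij}:=Q\,y_iy_j\,(\partial_i-\partial_j).
$$
This derivation is a multiple of $Qy_iy_j$, and it kills the forms of $\C$
other than $\alpha_i$ and $\alpha_j$. Hence $\theta_{ij}\in D(\A,m)$. Clearly
\begin{equation}
\label{relation}
y_3\theta_{12}+y_1\theta_{23}+y_2\theta_{31}=0.
\end{equation}

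Expand (\ref{relation}) in a basis of $D(\A,m)$. Each coefficient $f$ of
$\theta_{12}$ then satisfies $y_3f\in(y_1,y_2)$. Since $y_1,y_2,y_3$ are powers
of three different variables, it follows, monomial by monomial, that
$f\in(y_1,y_2)$. Therefore
\begin{equation}
\label{split}
\theta_{12}=y_1\eta+y_2\xi\qquad\text{for some }\eta,\xi\in D(\A,m).
\end{equation}

Apply (\ref{split}) to $\alpha_j$, where $0\le j\le r$. The left side is
divisible by $y_1y_2$, so $y_2$ divides $\eta(\alpha_j)$ and $y_1$ divides
$\xi(\alpha_j)$. Moreover $y_j$ divides both, because $\eta,\xi\in D(\A,m)$. By
coprimality,
$$
\eta(\alpha_1)\in y_1y_2S
\qquad\text{and}\qquad
\xi(\alpha_j)\in y_1y_jS\quad\text{for all }j\ne1.
$$
Using $\alpha_1=-\sum_{j\ne1}\alpha_j$, we obtain
$$
Q\,y_1y_2=\theta_{12}(\alpha_1)
=y_1\,\eta(\alpha_1)-y_2\sum_{j\ne1}\xi(\alpha_j)\ \in\ y_1y_2\,I.
$$
Thus $Q\in I$. A nonzero element of $I$ has degree at least
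$\min_j\deg y_j$, and (\ref{ineq}) follows.
\qed

\medskip

Theorem \ref{main} is the equivalence of (1) and (3) in the next statement.
The equivalence of (1)--(4) is the strong form proved in \cite{ATY}.

\begin{theorem}
\label{strong}
For an arrangement $\A$, each of the conditions below implies all the others:
\begin{enumerate}
\item[(1)] $\A$ is totally free;
\item[(2)] only finitely many multiplicities on $\A$ are not free;
\item[(3)] $\A$ is a product of arrangements in $\K^1$ or $\K^2$;
\item[(4)] all subarrangements of $\A$ are free;
\item[(5)] $\A$ has no circuit of size at least four.
\end{enumerate}
\end{theorem}

\noindent
\textbf{Proof.}
Lemma \ref{circuit} gives $(5)\Rightarrow(3)$, Lemma \ref{easy} gives
$(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is trivial. Condition (3) passes to
subarrangements, so Lemma \ref{easy} also gives $(3)\Rightarrow(4)$. It remains
to show that (2) and (4) both fail when $\A$ has a circuit $\C$ with
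$|\C|\ge4$.

Let $m_k$ be the multiplicity equal to $k$ on $\C$ and to $1$ on
$\A\setminus\C$. For every $k>|\A|-|\C|$ it violates (\ref{ineq}), so it is not
free. Hence (2) fails.

For the arrangement $\C$ itself with multiplicity $1$, the inequality
(\ref{ineq}) would read $1\le0$. So $\C$ is not free, and (4) fails.
\qed

\begin{thebibliography}{DFMS}

\bibitem[ATW1]{ATW1}
T. Abe, H. Terao and M. Wakefield,
The characteristic polynomial of a multiarrangement.
\textit{Adv. Math.} \textbf{215} (2007), 825--838.

\bibitem[ATW2]{ATW2}
T. Abe, H. Terao and M. Wakefield,
The Euler multiplicity and addition-deletion theorems for multiarrangements.
\textit{J. London Math. Soc.} (2) \textbf{77} (2008), 335--348.

\bibitem[ATY]{ATY}
T. Abe, H. Terao and M. Yoshinaga,
Totally free arrangements of hyperplanes.
\textit{Proc. Amer. Math. Soc.} \textbf{137} (2009), 1405--1410.
arXiv:0805.2243.

\bibitem[D]{D}
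M. DiPasquale,
A homological characterization for freeness of multi-arrangements.
arXiv:1806.05295.

\bibitem[DFMS]{DFMS}
M. DiPasquale, C. A. Francisco, J. Mermin and J. Schweig,
Free and non-free multiplicities on the $A_3$ arrangement.
arXiv:1609.00337.

\bibitem[KS]{KS}
J. P. S. Kung and H. Schenck,
Derivation modules of orthogonal duals of hyperplane arrangements.
\textit{J. Algebraic Combin.} \textbf{24} (2006), 253--262.
arXiv:math/0604168.

\bibitem[Tu]{Tu}
W. T. Tutte,
Connectivity in matroids.
\textit{Canad. J. Math.} \textbf{18} (1966), 1301--1324.

\bibitem[Y]{Y}
M. Yoshinaga,
On the extendability of free multiarrangements.
In \textit{Arrangements, local systems and singularities},
Progr. Math. \textbf{283}, Birkh\"auser, 2010.
arXiv:0710.5044.

\bibitem[Z]{Z}
G. M. Ziegler,
Multiarrangements of hyperplanes and their freeness.
In \textit{Singularities (Iowa City, IA, 1986)},
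Contemp. Math. \textbf{90}, Amer. Math. Soc., 1989, 345--359.

\end{thebibliography}

\end{document}
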